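\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remarks}[lem]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Duality and BMO on Bernstein spaces of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

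\begin{abstract}
Bellavita and Peloso studied the dual of the space of integrable
functions on the line with spectrum in an interval. We treat the
Bernstein space $\cB^1_K$ of a convex body $K\subset\bbR^n$. If $K$ is a
polytope, the dual is a $\BMO$ space defined by a Carleson condition.
Our main result is that for $n\le3$ the same description holds for every
convex body, up to an arbitrarily small power of the distance to the
boundary, and that the condition need only be tested on convex sets.
Some loss is unavoidable when $n\ge2$ and the boundary is $C^1$, and the
statement is false in every dimension $n\ge4$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $K\subset\bbR^n$ be a convex body, that is, a compact convex set
with interior points. The Bernstein space of $K$ is
$$
\cB^1_K=\{f\in L^1(\bbR^n):\ \supp\widehat f\subseteq K\},\qquad
\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx .
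$$
We call $\supp\widehat f$ the spectrum of $f$. We write $m(D)$ for the
Fourier multiplier with symbol $m$, and
$\langle f\,|\,g\rangle=\int f\overline g$. Let $\cS_K$ and $\cS^0_K$
consist of the Schwartz functions with spectrum in $K$ and in its
interior, respectively. Both are dense in $\cB^1_K$
\cite[Section 2]{BP}.

Tempered distributions with spectrum in $K$ are entire functions of
exponential type. Let $\cE_K$ be their quotient by those with spectrum
in $\partial K$, and for $b\in\cE_K$ put
$$
\|b\|_*=\sup\{|\langle f\,|\,b\rangle|:\ f\in\cS^0_K,\ \|f\|_1\le1\}.
$$
If $\vp\in L^\infty$ and $f\in\cS^0_K$, then
$\langle f\,|\,\vp\rangle$ is controlled by the suprema over $K$ of
finitely many derivatives of $\widehat f$. So, by the Hahn--Banach
theorem, there is a unique $P_K\vp\in\cE_K$ whose Fourier transform
agrees with $\widehat\vp$ inside $K$. The same theorem gives
\begin{gather*}
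(\cB^1_K)^*=\{b\in\cE_K:\|b\|_*<\infty\}=P_KL^\infty,\\
\|b\|_*=\min\{\|\vp\|_\infty:P_K\vp=b\}.
\end{gather*}
The problem is to recognize this space by a condition of $\BMO$ type.

For $K=[-\pi,\pi]$ this is the subject of C.\ Bellavita and M.\ Peloso
\cite{BeP}, who describe the dual through a $\BMO$ space of entire
functions, through $\BMO(\bbZ)$, and through Hankel operators.
R.\ Bessonov \cite{Bes} had obtained the discrete description for all
one-component inner functions. In several variables Hankel operators no
longer give the answer: Nehari's theorem fails for the Paley--Wiener
space of a disc \cite{BrP} and on the polydisc \cite{MLZ}. For polyhedral
spectra one can instead lift to a product Hardy space. This gives square
function characterizations for polyhedral cones \cite{FGWW,Ca}, and
interpolation and Fourier inequalities for polyhedra \cite{BP}. For
general convex bodies the closest results we know are the weighted
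estimates of $\widehat f$ by $\|f\|_1$ due to K.\ Bampouras and
K.-M.\ Perfekt \cite{BP,Ba}. They do not describe the dual, even for a
disc.

Our goal is such a description with no assumption on the boundary. We
first need some definitions. For an interior point $p$ of $K$, the
Macbeath region and its polar body are
$$
M_p=\{\eta:\ p\pm\eta\in K\},\qquad
T_p=\{x:\ |x\cdot\eta|\le1\text{ for all }\eta\in M_p\}.
$$
A smooth function $m$ is {\em adapted to $p$} if it is supported in
$p+\frac12M_p$ and
$|\partial_{\eta_1}\cdots\partial_{\eta_k}m|\le C_k$ for all $k\ge0$ and
$\eta_i\in M_p$. In a family of adapted functions the $C_k$ are uniform.
Fix points $p_j$ and real functions $\psi_j$ adapted to them, such that
$\sum\psi_j^2=1$ inside $K$ and the sets $p_j+\frac12M_{p_j}$ have
bounded overlap. By \eqref{slow} below such a system exists, with
constants depending only on $n$; see \cite[Section 1.4]{Ho} and
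\cite{BP}. Write $M_j=M_{p_j}$, $T_j=T_{p_j}$ and
$d_j=\operatorname{dist}(p_j,\partial K)$.

\begin{defn}
For $\alpha\in\bbR$ and $b\in\cE_K$ let
$$
\|b\|_\alpha^2=\sup_U\frac1{|U|}\sum_jd_j^{-2\alpha}
\int_{\{x:\,x+T_j\subset U\}}|\psi_j(D)b(x)|^2\,dx ,
$$
where $U$ runs over the open sets of finite positive measure. Let
$[b]_\alpha\le\|b\|_\alpha$ be defined in the same way with $U$ convex.
We set $\BMO_K=\{b\in\cE_K:\|b\|_0<\infty\}$.
\end{defn}

\begin{remarks}
(1) The definition is modelled on the product $\BMO$ of Chang and
Fefferman \cite{CF}. For $K=[-\pi,\pi]$ it is the Carleson form of the
$\BMO$ condition, imposed on the parts of $e^{\pm i\pi x}b$ with
frequencies near $0$.

(2) In the arXiv version of \cite{BeP}, Definition 1.1 asks that the
whole of $e^{i\pi x}b$ and of $e^{-i\pi x}b$ lie in $\BMO(\bbR)$. This is
too strong. If $g$ and $e^{2\pi ix}g$ are both in $\BMO(\bbR)$, the means
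of $g$ on unit intervals are bounded, and so $b$ is bounded. But
$P_K(e^{i\pi x}\operatorname{sgn}x)$ grows like $\log|x|$; compare
\cite{Dy}. The case $n=1$ of Theorem~\ref{T1} is the corrected form of
\cite[Theorem 1]{BeP}. Our proofs do not use \cite{BeP}.
\end{remarks}

The first theorem covers flat boundaries. It is a fairly direct
consequence of the lifting method mentioned above.

\begin{theorem}\label{T1}
Let $K\subset\bbR^n$ be a convex polytope. Then $P_K$ maps $L^\infty$
onto $\BMO_K$, and $(\cB^1_K)^*=\BMO_K$. The norms $\|b\|_*$ and
$\|b\|_0$ are equivalent, with constants depending only on $n$ and the
number of facets.
\end{theorem}

The main result concerns arbitrary boundaries.

\begin{theorem}\label{T2}
Let $K\subset\bbR^n$ be any convex body, $n\le3$. For every $\eps>0$
there is $C=C(K,\eps)$ such that
$$
C^{-1}\|b\|_{-\eps}\le\|b\|_*\le C\,[b]_\eps ,\qquad b\in\cE_K .
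$$
\end{theorem}

Neither the loss nor the restriction on $n$ can be dropped.

\begin{theorem}\label{T3}
{\rm(1)} If $n\ge2$ and $\partial K$ is of class $C^1$, then $P_K$ is not
bounded from $L^\infty$ to $\BMO_K$.

{\rm(2)} If $K$ is a ball, $n\ge4$ and $\eps<1/8$, then no inequality
$\|b\|_*\le C[b]_\eps$ holds.
\end{theorem}

Theorem~\ref{T2} rests on a Littlewood--Paley inequality in $L^1$,
Proposition~\ref{key}, whose proof goes from scale to scale. Motion
towards $\partial K$ is controlled by subharmonicity. Splitting along
$\partial K$ is controlled by orthogonality, except where a majorant of
$f$ oscillates in a tangential direction. There the Kakeya theorem of
H.\ Wang and J.\ Zahl \cite{WZ} reduces the problem to one in lower
dimension. This dichotomy is in the spirit of Bourgain and Guth
\cite{BG}, and the use of a convex set of maximal density comes from
\cite{WZ}.

Section~\ref{S2} contains some general lemmas and the proof of
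Theorem~\ref{T1}. The square function estimate occupies
Section~\ref{S3}. Theorems~\ref{T2} and~\ref{T3} are proved in
Sections~\ref{S4} and~\ref{S5}, and Section~\ref{S6} gives two
consequences and the questions left open.

\section{Proof of Theorem~\ref{T1}}\label{S2}

The preliminary facts below hold for any closed convex set $K$ that has
interior points and contains no line. Let $\cL_p$ be the set of affine
functions $\ell\ge0$ on $K$ with $\ell(p)=1$. Then
$M_p=\{\eta:|\nabla\ell\cdot\eta|\le1\text{ for all }\ell\in\cL_p\}$.
Hence, for $0\le\theta<1$,
\begin{equation}\label{slow}
q\in p+\theta M_p\ \Longrightarrow\
(1-\theta)M_p\subseteq M_q\subseteq(1+\theta)M_p .
\end{equation}
So regions $p+\frac12M_p$ that meet have comparable shapes. We will often
count such regions by comparing volumes. If $0\in Z\subseteq M_p$, then
\begin{equation}\label{enl}
K-p\subseteq K+Z-p\subseteq2(K-p).
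\end{equation}

Let $T$ be a symmetric convex body with norm $|\cdot|_T$. Choose
$w_1,\dots,w_n\in T$ with maximal $|\det(w_i)|$. By Cramer's rule,
$\conv(\pm w_i)\subseteq T\subseteq n\conv(\pm w_i)$. Put
$$
P_wu(x)=\frac1\pi\int_\bbR u(x-yw)\frac{dy}{1+y^2},\qquad
\Pi_T=P_{w_1}\cdots P_{w_n}.
$$
The kernel of $\Pi_T$ has integral $1$ and is at least
$c|T|^{-1}(1+|z|_T)^{-2n}$. For $u\ge0$,
\begin{equation}\label{har}
\Pi_Tu(x+z)\le C(1+|z|_T)^{2n}\,\Pi_Tu(x).
\end{equation}
For $T=T_p$ we take $w_i=\nabla\ell_i$ with $\ell_i\in\cL_p$, as we may,
and write $\Pi_p$ and $|\cdot|_p$. If $m$ is adapted to $p$, set
$m^\sharp g(x)=\sup_{z\in2T_p}|m(D)g(x+z)|$.

\begin{lem}\label{sub}
Let $m$ be adapted to $p$, and let $g$ be a Schwartz function with
compact spectrum in $K$. Then
$m^\sharp g\le C_\rho(\Pi_p|g|^\rho)^{1/\rho}$ for every $\rho>0$.
\end{lem}

\begin{proof}
Let $\ell\ge0$ on $K$ have gradient $w$. The function
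$\zeta\mapsto e^{i\zeta\ell(0)}g(x+\zeta w)$ is bounded and holomorphic
in the upper half-plane, and equals $e^{-\ell(D)}g(x)$ at $\zeta=i$.
Thus $|e^{-\ell(D)}g|^\rho\le P_w|g|^\rho$. With $L=\sum\ell_i$ we get
$|e^{-L(D)}g|^\rho\le\Pi_p|g|^\rho$. Now
$m(D)g=(me^L)(D)e^{-L(D)}g$. Since $me^L$ is adapted to $p$, its kernel
is $O(|T_p|^{-1}(1+|z|_p)^{-N})$ for every $N$, and \eqref{har} finishes
the proof.
\end{proof}

If $\cM$ is the supremum of a family of operators $\Pi_T$, we write
$\cM_\rho g=(\cM|g|^\rho)^{1/\rho}$.

\begin{lem}\label{vec}
Let $m_j$ be adapted to points $q_j$, and let the family defining $\cM$
contain every $\Pi_{q_j}$. Suppose that
$\|\cM_\rho g\|_s\le\kappa\|g\|_s$ for some $0<\rho<s\le1$ and all $g$.

{\rm(1)} For functions $g_j$ as in Lemma~\ref{sub},
$$
\Big\|\big(\textstyle\sum(m_j^\sharp g_j)^2\big)^{1/2}\Big\|_s\le
C\kappa\Big\|\big(\textstyle\sum|g_j|^2\big)^{1/2}\Big\|_s .
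$$

{\rm(2)} Let $s=1$ and $G=(\sum(m_j^\sharp f)^2)^{1/2}$. If
$\sum_j\int_{\{x+T_{q_j}\subset U\}}|b_j|^2\le|U|$ for all open $U$, then
$\sum_j\int|m_j(D)f||b_j|\le C\kappa^{1/2}\|G\|_1$.
\end{lem}

\begin{proof}
(1) The operator $\cM$ has norm at most $\kappa^\rho$ on
$L^{s/\rho}(\ell^{s/\rho})$ and on $L^{s/\rho}(\ell^\infty)$, hence on
$L^{s/\rho}(\ell^{2/\rho})$. Apply Lemma~\ref{sub}.

(2) Put $G_j=(\Pi_{q_j}G^\rho)^{1/\rho}$. By Jensen's inequality,
$1/G_j(x)$ is at most $C$ times the mean of $1/G$ over $x+T_{q_j}$.
Therefore
$$
\sum\int|m_j(D)f|^2/G_j\le C\int\sum(m_j^\sharp f)^2/G=C\|G\|_1 .
$$
By \eqref{har}, $G_j(x)\le C\cM_\rho G$ on all of $x+T_{q_j}$. Applying
the hypothesis to the level sets of $\cM_\rho G$ gives
$\sum\int|b_j|^2G_j\le C\|\cM_\rho G\|_1$. Now use the Cauchy--Schwarz
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $K=\{\ell_1\ge0,\dots,\ell_N\ge0\}$. The vectors defining $\Pi_p$
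can be taken parallel to the $\nabla\ell_i$. So $\cM=\sup_p\Pi_p$ is
dominated by finitely many compositions of one-dimensional maximal
operators, and Lemma~\ref{vec} applies with $s=1$, $\rho=1/2$.

Fix a real $\phi\in C_c^\infty(1/2,2)$ with
$\sum_{k\in\bbZ}\phi(2^{-k}y)^2=1$ for $y>0$. If $F\in L^1(\bbR;\ell^2)$
has spectrum in $[0,\infty)$, then
$\|F\|_1\approx\|(\sum_k|\phi(2^{-k}D)F|^2)^{1/2}\|_1$. This is the
Littlewood--Paley characterization of $H^1$, the vector case following
by randomization. Apply it, after a modulation, on the lines parallel to
$\nabla\ell_1,\dots,\nabla\ell_N$ in turn. With
$\phi_k=\prod_i\phi(2^{-k_i}\ell_i)$ we obtain
\begin{equation}\label{LP}
\|f\|_1\approx\Big\|\big(\textstyle\sum_{k\in\bbZ^N}
|\phi_k(D)f|^2\big)^{1/2}\Big\|_1,\qquad f\in\cS^0_K .
\end{equation}
If $\phi_k\psi_j\ne0$, then $\ell_i(p_j)\approx2^{k_i}$ for all $i$. So
$\phi_k\psi_j$ is adapted to $p_j$, and each of $j$, $k$ determines the
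other up to $O(1)$ choices.

Since $\psi_j(D)f=\sum_k(\psi_j\phi_k)(D)\phi_k(D)f$,
Lemma~\ref{vec}(1) and \eqref{LP} give
$\|(\sum(\psi_j^\sharp f)^2)^{1/2}\|_1\le C\|f\|_1$. As
$\langle f\,|\,b\rangle=\sum\langle\psi_j(D)f\,|\,\psi_j(D)b\rangle$,
Lemma~\ref{vec}(2) yields $\|b\|_*\le C\|b\|_0$.

Conversely, take finitely many bounded functions $g_j$ with compact
support in $\{x:x+T_j\subset U\}$, and let $h=\sum\psi_j(D)g_j$. For
$y\in\supp g_j$ we have $\cM1_U(x)\ge c(1+|x-y|_{p_j})^{-2n}$. By the
rapid decay of the kernels,
$|(\phi_k\psi_j)(D)g_j|\le C\,(\cM1_U)\,\Pi_{p_j}|g_j|$. Thus \eqref{LP}
and the Cauchy--Schwarz inequality give
$\|h\|_1\le C|U|^{1/2}(\sum\|g_j\|_2^2)^{1/2}$. Since
$\sum\langle g_j\,|\,\psi_j(D)b\rangle=\langle h\,|\,b\rangle$, it
follows that $\|b\|_0\le C\|b\|_*$.
\end{proof}

\section{A square function estimate}\label{S3}

We use the following theorem of Wang and Zahl
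\cite[Theorem 1.2 and Corollary 1.10]{WZ}.

\medskip
{\em For every $\eps>0$ there are $C,q$ with this property. Let
$\mathbb T$ be a set of essentially distinct tubes of radius $a$ and
length $1$ in a fixed ball of $\bbR^3$. Suppose that
$\sum_{S\in\mathbb T,\,S\subset W}|S|\le m|W|$ for all convex $W$, and
that $|S\cap E|\ge\lambda|S|$ for all $S\in\mathbb T$. Then
$\sum_{S\in\mathbb T}|S|\le Ca^{-\eps}\lambda^{-q}m|E|$.}
\medskip

We need it for general convex sets. Let $\cC_\tau$, $\tau\ge2$, be the
class of convex bodies of diameter at most $\tau$ that contain a ball of
radius $1/\tau$.

\begin{lem}\label{KT}
Let $n\le3$ and $\eps>0$. There are $C,q$ with this property. Let $\nu$
be a finite measure on a family of sets $T\in\cC_\tau$, such that
\begin{equation}\label{dens}
\nu\{T:T\subset W\}\le\Delta|W|\quad\text{for all convex }W .
\end{equation}
If $|T\cap E|\ge\lambda|T|$ for all these $T$, then
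$\|\nu\|\le C\tau^\eps\lambda^{-q}\Delta|E|$.
\end{lem}

\begin{proof}
Taking products with a cube, we may assume $n=3$. Enclose each $T$ in a
box of comparable volume. At the cost of a factor $C\log^3\tau$, all the
boxes are congruent. Cut space into cubes of the length of the boxes and
rescale. It then suffices to treat copies of
$[0,1]\times[-b,b]\times[-a,a]$, with $c\tau^{-2}\le a\le b\le1$, that lie
in a fixed ball. In particular $\|\nu\|\le C\Delta$.

For each box let $S$ be the $2a$-neighbourhood of the segment from
$(0,y_0,0)$ to $(1,y_1,0)$, where $y_0,y_1$ are independent and uniform
in $[-2b,2b]$. Each point of the box lies in $S$ with probability at
least $ca/b$. So $|S\cap E|\ge c\lambda|S|$ with probability at least
$c\lambda$. Let $\tilde\nu$ be the law of $S$ on this event, integrated
against $\nu$. Then $\|\tilde\nu\|\ge c\lambda\|\nu\|$.

Let $W$ be convex, and suppose that $S\subset W$ with probability at
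least $u$ for some box. Then $W$ contains one such tube and a segment of
length $b\sqrt u$ parallel to the second side of the box. Hence the box
lies in $x_0+Cu^{-1/2}(W-W)$, where $x_0\in W$ is fixed. Since $W$
contains a unit segment, the part of this set in our fixed ball has
volume at most $C|W|/u$. So such boxes have $\nu$-measure at most
$C\Delta|W|/u$. Integrating over $a^2\le u\le1$, and using $|W|\ge a^2$
for smaller $u$, we get
$\tilde\nu\{S\subset W\}\le C\Delta|W|\log\tau$.

Finally, put each $S$ inside a tube of radius $Ca$ taken from a fixed
union of $O(1)$ essentially distinct families. By dyadic pigeonholing
there is an essentially distinct family $\mathbb T$ whose tubes have
$\tilde\nu$-mass comparable to one number $\mu$, with
$\mu\,\#\mathbb T\ge c\lambda\|\nu\|/\log\tau$. The theorem of Wang and
Zahl applies with $m=C\Delta a^2\mu^{-1}\log\tau$ and gives the
conclusion.
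\end{proof}

\begin{lem}\label{max}
Let $n\le3$, and let $\cM$ be the supremum of the $\Pi_T$ over all
symmetric $T\in\cC_\tau$. For $0<s\le1$ and $\eps>0$ there is
$\rho\in(0,s)$, independent of $\tau$, such that
$\|\cM_\rho g\|_s\le C\tau^\eps\|g\|_s$. The same then holds for every
smaller $\rho$.
\end{lem}

\begin{proof}
Let $\mathcal N_\tau u(x)$ be the supremum of the means of $|u|$ over the
sets of $\cC_\tau$ containing $x$. Suppose $\mathcal N_\tau1_E>\lambda$
on a bounded set $F$. Choose a corresponding set $T_x\ni x$ measurably,
and let $\nu$ be Lebesgue measure on $F$. Then \eqref{dens} holds with
$\Delta=1$, so $|F|\le C\tau^\eps\lambda^{-q}|E|$. By interpolation,
$\mathcal N_\tau$ has norm at most $C\tau^{\eps/q'}$ on $L^{q'}$ for
$q'>q$. Decomposing the Poisson kernels dyadically gives
$\cM\le C\sum_{k\in\mathbb N^n}2^{-|k|}\mathcal N_{C2^{|k|}\tau}$. Take
$\rho=s/q'$ and rename $\eps$. The last claim is Jensen's inequality.
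\end{proof}

\begin{prop}\label{key}
Let $1\le n\le3$, $0<s\le1$, $\eps>0$ and $t\ge2$. Let $K\subset B(0,1)$
be a convex body. Let $m_j$ be adapted to points $q_j$ with
$M_{q_j}\supset B(0,1/t)$, and suppose that no point lies in more than
$N_0$ of the sets $q_j+\frac12M_{q_j}$. Then
$$
\Big\|\big(\textstyle\sum_j(m_j^\sharp f)^2\big)^{1/2}\Big\|_s\le
CN_0^{1/s}t^\eps\|f\|_s,\qquad f\in\cS_K,
$$
where $C$ does not depend on $K$, $t$ or $N_0$.
\end{prop}

\begin{proof}
For $n=1$ there are $O(N_0\log t)$ points, and Lemma~\ref{sub} with
$\rho=s$ suffices. We let $n\in\{2,3\}$ and assume the result in
dimension $n-1$, for all $s$. We may take $\eps$ small, $t$ large and
$f\ne0$. It is enough to obtain $t^{C\eps}$ in place of $t^\eps$. A
constant $C$ in an exponent will never depend on $\eps$. We write
$\xi=(\xi',\xi_n)$ and $e=(0,\dots,0,1)$, and take $\cM$ as in
Lemma~\ref{max} with $\tau=t^3$.

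\step{Step 1. Passing to an epigraph.}
By symmetry we may assume that each $q_j$ lies in the lower half of its
vertical chord in $K$. The set
$\widehat K=K+\{\xi_n\ge4t|\xi'|\}$ is the epigraph of a convex
$4t$-Lipschitz function $\gamma$. Put $h(\xi)=\xi_n-\gamma(\xi')$.

The Macbeath region of $\widehat K$ at $q=q_j$ lies between $M_q$ and
$6M_q$. To see this, let $K^+=K+\bbR_+e$. If $q\pm\eta\in\widehat K$,
both points have height at most $3$, so they lie in $K^++B(0,1/t)$. By
\eqref{enl}, $q\pm\eta/2\in K^+$. Choose $u_\pm\ge0$ with
$q\pm\eta/2-u_\pm e\in K$. Then $q-\frac12(u_++u_-)e\in K$, and so
$q+\frac12u_\pm e\in K$ by the position of $q$ on its chord. Convex
combinations with weights $\frac13,\frac23$ give $q\pm\eta/6\in K$.

\step{Step 2. Cells.}
For $\delta>0$ put $K_\delta=\widehat K-\delta e$. Let
$M_\delta(\omega)$ be the Macbeath region of $K_\delta$ at
$(\omega,\gamma(\omega))$. It contains $\delta e$, and its projection to
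$\bbR^{n-1}$ is
$$
N_\delta(\omega)=\{\zeta:\
\gamma(\omega+\zeta)+\gamma(\omega-\zeta)-2\gamma(\omega)\le2\delta\}.
$$
By convexity,
$N_{\delta/r}\subseteq N_\delta\subseteq rN_{\delta/r}$ for $r\ge1$.
Since $h$ is concave, $|h|\le\theta\delta$ on
$(\omega,\gamma(\omega))+\theta M_\delta(\omega)$ for $\theta\le1$.
Hence
$$
\omega_1\in\omega+\theta N_\delta(\omega)\ \Longrightarrow\
(\omega_1,\gamma(\omega_1))\in(\omega,\gamma(\omega))+2\theta M_\delta(\omega).
$$
By \eqref{slow}, $N_\delta(\omega_1)$ is then comparable to
$N_\delta(\omega)$, provided $\theta\le1/3$.

Let $c_0=1/40$. Choose a maximal set of points $\omega_I$,
$I\in\cI_\delta$, in the projection of $K$, such that the sets
$\omega_I+\frac14c_0N_I$ are disjoint; here $N_I=N_\delta(\omega_I)$. The
sets $\omega_I+c_0N_I$ cover the projection, and the sets
$\omega_I+\frac13N_I$ have bounded overlap. Let
$p_I=(\omega_I,\gamma(\omega_I))$, and let $M_I,T_I,\Pi_I,|\cdot|_I$
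refer to $p_I$ in $K_\delta$. Choose the following functions, all with
uniform derivative bounds relative to $M_I$:
\begin{itemize}
\item $m_I(\xi)$, equal to $1$ on $p_I+\frac18M_I$ and supported in
$p_I+\frac14M_I$;
\item $\chi_I(\xi')$, equal to $1$ on $\omega_I+\frac14N_I$ and supported
in $\omega_I+\frac13N_I$;
\item $\theta_I(\xi')$, supported in $\omega_I+2c_0N_I$, with
$\sum\theta_I=1$ on $K$.
\end{itemize}
As $5c_0=1/8$, we have
\begin{equation}\label{pu}
\sum_{I\in\cI_\delta}\theta_Im_I=1\quad\text{on }K\cap\{h\le c_0\delta\}.
\end{equation}
Put $X_I=m_I(D)f$. For $1/t\le\delta\le t^2$ we have
$T_I\in\cC_{Ct^2}$ and $\#\cI_\delta\le t^C$. It suffices to prove that
\begin{equation}\label{goal}
\Big\|\big(\textstyle\sum_{I\in\cI_\delta}|X_I|^2\big)^{1/2}\Big\|_s\le
Ct^{C\eps}\|f\|_s,\qquad1/t\le\delta\le320 .
\end{equation}
Indeed, $1/t\le h(q_j)\le2$, so the $q_j$ fall into $O(\log t)$ groups
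with $2h(q_j)\le c_0\delta<4h(q_j)$. In each group
$m_j(D)f=\sum_I(m_j\theta_I)(D)X_I$ by \eqref{pu}. If
$m_j\theta_I\ne0$, then $M_{q_j}$ is comparable to $M_I$ by Step 1. So
$m_j\theta_I$ is adapted to $q_j$, each $j$ occurs with $O(1)$ indices
$I$, and each $I$ occurs with $O(N_0)$ indices $j$. Now
Lemmas~\ref{vec}(1) and~\ref{max} apply.

\step{Step 3. A majorant.}
By Lemma~\ref{max}, choose $\sigma<s$ such that $\cM_\sigma$ has norm at
most $Ct^\eps$ on $L^s$. Put
$$
r=t^{\eps\sigma}.
$$
Then choose $\sigma_1<\sigma$ such that $\cM_{\sigma_1}$ has norm at most
$Cr^{\eps/4}$ on $L^s$. The operators $u\mapsto\cM u$ and
$u\mapsto(\cM u^{\sigma/\sigma_1})^{\sigma_1/\sigma}$ are sublinear and
bounded on $L^{s/\sigma_1}$. Normalize each to have norm $1/4$, and let
$R$ be their sum. Following Rubio de Francia \cite{RdF}, define $v$ by
$v^{\sigma_1}=\sum_{k\ge0}R^k(|f|^{\sigma_1})$. With $A=Cr^{\eps/4}$ we
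obtain
\begin{equation}\label{maj}
|f|\le v,\quad\|v\|_s\le C\|f\|_s,\quad
\cM_\sigma v\le Ct^\eps v,\quad\cM_{\sigma_1}v\le Av .
\end{equation}
Let $v_I=(\Pi_Iv^{\sigma_1})^{1/\sigma_1}$. Lemma~\ref{sub} gives
$|X_I|\le Cv_I$. By \eqref{har}, \eqref{maj} and Jensen's inequality,
\begin{align}
v_I(x)&\le CA(1+|z|_I)^{2n/\sigma_1}v(x+z),\label{h1}\\
v_I(x)&\le Ct^\eps(1+|z|_I)^{2n/\sigma}v(x+z).\label{h0}
\end{align}

Fix $\delta$ as in \eqref{goal}. Let $\delta_k=r^{-k}\delta_0$ for
$0\le k\le k_1$, where $\delta_{k_1}=\delta$ and $t\le\delta_0\le rt$.
Then $r^{k_1}\le t^3$, so $k_1$ is bounded independently of $t$. With
$a=2-s$, set
$$
Q_k=\sum_{I\in\cI_{\delta_k}}\int|X_I|^2v_I^{-a}.
$$
H\"older's inequality and \eqref{h1} reduce \eqref{goal} to
\begin{equation}\label{goal2}
Q_{k_1}\le Ct^{C\eps}\int v^s .
\end{equation}
Since $N_{\delta_0}\supset B(0,1/4)$, the set $\cI_{\delta_0}$ has $O(1)$
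elements. Hence $Q_0\le CA\int v^s$.

\step{Step 4. From one scale to the next.}
Let $I\in\cI_{\delta_k}$ and $J\in\cI_{\delta_{k+1}}$. Call $J$ a child
of $I$ if $m_J\theta_I\ne0$. Then $cr^{-1}N_I\subseteq N_J\subseteq CN_I$.
So $m_J\theta_I$ is adapted to $p_J$, each $J$ has $O(1)$ parents, and
each $I$ has $O(r^2)$ children. By \eqref{pu},
$$
X_J=\sum_I(m_J\theta_I)(D)Y_{JI},\qquad Y_{JI}=\chi_J(D')X_I,
$$
where the sum is over the parents of $J$. Define $\rho$ by
$a\rho/(2-\rho)=\sigma_1$. By Lemma~\ref{sub} and H\"older's inequality,
$$
|(m_J\theta_I)(D)Y_{JI}|^2\le C(\Pi_J|Y_{JI}|^\rho)^{2/\rho}
\le Cv_J^a\,\Pi_J(|Y_{JI}|^2v^{-a}).
$$
Thus $Q_{k+1}\le C\sum_I\sum_J\int|Y_{JI}|^2v^{-a}$.

Fix $I$ and put
$$
\underline v_I(x)=\inf\{v(x+z):\ z_n=0,\ |z|_I\le2r^2\}.
$$
The operators $\chi_J(D')$ act on horizontal hyperplanes. Divide each
hyperplane into congruent parallelepipeds $B$ whose sides have
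$|\cdot|_I$-length comparable to $r^2$ and whose diameter is at most
$r^2$. Let $B^*$ be the $r^2$-neighbourhood of $B$ in the hyperplane.
Since $\sum\chi_J^2\le C$, Plancherel's theorem gives
$$
\sum_J\int_B|\chi_J(D')(1_{B^*}X_I)|^2v^{-a}\le
C\int_{B^*}|X_I|^2\underline v_I^{-a}.
$$
The rest of $Y_{JI}$ on $B$ involves the kernel of $\chi_J$ only where
$|z|_I>r^2$. There $|z|_J\ge c|z|_I^{1/2}$, so this part of the kernel
has integral $O(r^{-2})$ against any fixed power of $1+|z|_I$. By
\eqref{h1} and Minkowski's inequality, the total contribution of these
parts over all children is at most $CA^2\int|X_I|^2v_I^{-a}$.

Call the pair $(I,x)$ {\em active} if
$\underline v_I(x)<r^{-\eps}v_I(x)$. Let $R_k$ be the part of $Q_k$ that
comes from active pairs. By \eqref{h0} we always have
$v_I\le Ct^\eps r^{4n/\sigma}\underline v_I\le Ct^{C\eps}\underline v_I$.
Therefore
$$
Q_{k+1}\le Cr^{2\eps}Q_k+Ct^{C\eps}R_k .
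$$
Since $r^{k_1}\le t^3$, estimate \eqref{goal2} will follow from
\begin{equation}\label{goal3}
R_k\le Ct^{C\eps}\int v^s .
\end{equation}

\step{Step 5. Active pairs concentrate in a thin convex set.}
Fix $k$, and from now on write $\delta=\delta_k$. For a dyadic number
$\Lambda$, let $\nu$ be the measure $\Lambda^{-2}|X_I(x)|^2dx$ on the
active pairs with $\Lambda\le v_I(x)<2\Lambda$. We identify $(I,x)$ with
the set $T=x+T_I$. By \eqref{h1} these sets lie in
$F=\{v\ge c\Lambda/A\}$. Let $\Delta$ be the least constant in
\eqref{dens}; it is finite because $|X_I|\le Cv_I$. We claim that
\begin{equation}\label{goal4}
\Delta\le Ct^{C\eps}.
\end{equation}
Granting this, Lemma~\ref{KT} gives $\|\nu\|\le Ct^{C\eps}|F|$.
Multiplying by $\Lambda^s$ and summing over $\Lambda$ gives
\eqref{goal3}.

Assume $\Delta>0$. There is a convex body $W$ of diameter $O(t^2)$ with
$\nu\{T\subset W\}\ge c\Delta|W|$. Indeed, larger sets can be cut into
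boundedly overlapping pieces of this size. Apply Lemma~\ref{KT}, with a
sufficiently small exponent, to the sets $T\subset W$. It gives
$|F\cap W|\ge cA^{-\sigma_1}|W|$. By the last inequality in \eqref{maj},
for large $t$,
$$
v\ge cA^{-3}\Lambda>2r^{-\eps}\Lambda\quad\text{on }W+(W-W).
$$
Hence each of our pairs with $T\subset W$ has a vector $z\notin W-W$
with $z_n=0$ and $|z|_I\le2r^2$.

Let $Z$ be the polar body of $W-W$. Then $Z\subseteq M_I$ for these
pairs. Choose $\zeta_1,\dots,\zeta_n\in Z$ with
$Z\subseteq n\conv(\pm\zeta_i)$. One of them, say $\zeta$, satisfies
$|\zeta\cdot z|\ge1/n$. With $\lambda=7r^2$, it follows that
$\lambda\zeta'\notin N_I$.

We now tilt $\zeta$. The function $g(u)=h(p_I+u\zeta)/\delta$ is concave,
with $g(0)=0$, $g(\pm1)\ge-1$ and $g(\lambda)+g(-\lambda)<-2$. So the
interval $[g(\lambda)/\lambda,-g(-\lambda)/\lambda]$ has length greater
than $2/\lambda$ and meets $[-1,1]$. It therefore contains a number
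$-\mu\in\lambda^{-1}\bbZ\cap[-2,2]$ at distance at least $1/(2\lambda)$
from its endpoints. Put $\zeta^*=\zeta+\mu\delta e$. Then
$h(p_I\pm\lambda\zeta^*)\le-\delta/2$, and by concavity
\begin{equation}\label{chord}
\zeta^*\in3M_I,\qquad p_I\pm3\lambda\zeta^*\notin K_\delta .
\end{equation}
There are only $O(r^2)$ possible vectors $\zeta^*$. So we can fix one of
them, and a restriction $\nu'$ of $\nu$ to pairs with $T\subset W$
satisfying \eqref{chord}, such that
$$
\|\nu'\|=\Delta'|W|,\qquad\Delta'\ge cr^{-2}\Delta .
$$
Let $\cI'$ be the set of indices $I$ that occur in these pairs.

\step{Step 6. Projecting along $\zeta^*$.}
Let $K^*=(K_\delta+Z)\cap\overline{B(0,t^3)}$. By \eqref{enl}, for
$I\in\cI'$ its Macbeath region at $p_I$ lies between $M_I$ and $2M_I$,
and $p_I\pm6\lambda\zeta^*\notin K^*$. Let $\pi$ be the orthogonal
projection onto $V=(\zeta^*)^\perp$. Let
$M_I^\flat\supseteq\pi M_I$ be the Macbeath region of $\pi K^*$ at
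$\pi p_I$.

The sets $\pi p_I+\frac12M_I^\flat$, $I\in\cI'$, have overlap at most
$Cr^C$. To see this, suppose those for $I$ and $J$ meet, and let
$\ell\ge0$ on $K^*$ be affine with $\ell(p_I)=1$. Then
$|\nabla\ell\cdot\zeta^*|\le3$. There are also affine $\ell_\pm\ge0$ on
$K^*$ with $\ell_\pm(p_I)=1$ and
$\pm\nabla\ell_\pm\cdot\zeta^*<-1/(6\lambda)$. So for one choice of sign
and some $0\le u\le18\lambda$, the function $\tilde\ell=\ell+u\ell_\pm$
is constant along $\zeta^*$. It is nonnegative on $\pi K^*$, and hence
$$
\ell(p_J)\le\tilde\ell(p_J)\le3\tilde\ell(p_I)\le C\lambda .
$$
The same holds with $I$ and $J$ exchanged. Thus
$p_J\in p_I+C\lambda M_I$, and $M_J$ is comparable to $M_I$ within a
factor $C\lambda$. Since the sets $\omega_J+\frac14c_0N_J$ are disjoint,
there are at most $C\lambda^C$ such $J$.

Choose $n_I$ adapted to $\pi p_I$ in $\pi K^*$ and equal to $1$ on
$\pi p_I+\frac14M^\flat_I$. Then $m_I=m_I\,(n_I\circ\pi)$. Let
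$f_1\in\cS_{K^*}$. Its restrictions to the translates of $V$ have
spectrum in $\pi K^*$. Apply the induction hypothesis on each translate,
rescaled and with exponent $\sigma$, and integrate. Together with
Lemmas~\ref{vec}(1) and~\ref{max} for $K^*$, this gives
\begin{equation}\label{low}
\Big\|\big(\textstyle\sum_{I\in\cI'}(m_I^\sharp f_1)^2\big)^{1/2}\Big\|_\sigma
\le Cr^{C/\sigma}t^{C\eps}\|f_1\|_\sigma\le Ct^{C\eps}\|f_1\|_\sigma .
\end{equation}

\step{Step 7. Localizing to $W$.}
Since $W$ contains a set $x+T_I$ with $v_I(x)<2\Lambda$, it contains a
point $x_0$ with $v(x_0)\le C\Lambda$. Write
$\langle z\rangle=1+|z-x_0|_{W-W}$. By \eqref{maj},
\begin{equation}\label{avg}
\int|f|^\sigma\langle z\rangle^{-2n}dz\le C(t^\eps\Lambda)^\sigma|W| .
\end{equation}
As $f$ has spectrum in the unit ball, we have
$|f(z)|^\sigma\le C\int|f(y)|^\sigma(1+|z-y|)^{-2n}dy$. This is
Nikol'skii's inequality for $f$ times a band-limited bump. So
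\eqref{avg} implies
$|f(z)|\le Ct^{C/\sigma}\langle z\rangle^{2n/\sigma}\Lambda$.

Fix a large $N$ and a Schwartz function $\Phi$, with spectrum in the unit
ball, such that $\Phi(z)=1+O(|z|^N)$ at $0$. Let the linear map $L$ take
the John ellipsoid of $W-W$ to the unit ball, and put
$f_1(z)=f(z)\Phi(L(z-x_0)/r)$. Its spectrum lies in $K+Z$, so
$f_1\in\cS_{K^*}$. By \eqref{avg},
$\|f_1\|_\sigma\le Ct^{C\eps}\Lambda|W|^{1/\sigma}$. Also
$|f-f_1|\le Cr^{-N}\langle z\rangle^N|f|$, and the kernel of $m_I$ decays
rapidly off $T_I\subseteq W-W$. Therefore
$$
|X_I-m_I(D)f_1|\le Cr^{-N}t^{C/\sigma}\Lambda\quad\text{on }W .
$$
Choose $N$ so that the squares of these errors sum to at most
$C\Lambda^2$.

Let $G=\int|T|^{-1}1_T\,d\nu'(T)$. This function is supported in $W$,
has integral $\Delta'|W|$, and satisfies
$G\le C+2\Lambda^{-2}\sum_{I\in\cI'}(m_I^\sharp f_1)^2$. By \eqref{low},
$$
\int G^{\sigma/2}\le Ct^{C\eps\sigma}|W| .
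$$
Let $E=\{G>\Delta'/2\}$. Then $\int_EG\ge\frac12\|\nu'\|$. So the sets
$T$ with $|T\cap E|\ge\frac14|T|$ carry at least a quarter of $\nu'$.
Lemma~\ref{KT} gives $\Delta'|W|\le Cr\Delta|E|$, and hence
$|E|\ge cr^{-3}|W|$. Consequently
$(\Delta')^{\sigma/2}\le Cr^3t^{C\eps\sigma}$. Since $r=t^{\eps\sigma}$
and $\Delta\le Cr^2\Delta'$, this proves \eqref{goal4}, and with it the
proposition.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}

After a dilation, $K\subset B(0,1)$. For $t=2,4,8,\dots$ let
$J_t=\{j:1/t<d_j\le2/t\}$. For $j\in J_t$ we have
$M_j\supset B(0,1/t)$, so $\#J_t\le Ct^n$ and $T_j\in\cC_{Ct}$. Put
$$
\Gamma_t(b,U)=\frac1{|U|}\sum_{j\in J_t}\int_{\{x+T_j\subset U\}}
|\psi_j(D)b|^2 .
$$
Let $\beta>0$. Apply Lemma~\ref{KT} to the measure $|\psi_j(D)b(x)|^2dx$
on the sets $x+T_j\subset U$, with $E=U$ and $U$ first taken bounded.
This gives
\begin{equation}\label{open}
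\sup_{U\text{ open}}\Gamma_t(b,U)\le
Ct^\beta\sup_{W\text{ convex}}\Gamma_t(b,W).
\end{equation}

The last supremum is at most $Ct^{-2\eps}[b]_\eps^2$. So for
$f\in\cS^0_K$, Proposition~\ref{key} and Lemmas~\ref{vec}(2)
and~\ref{max} yield
$$
\sum_{j\in J_t}\int|\psi_j(D)f|\,|\psi_j(D)b|\le
Ct^{2\beta-\eps}\|f\|_1[b]_\eps .
$$
Taking $\beta=\eps/4$ and summing over $t$, we get
$\|b\|_*\le C[b]_\eps$.

Now let $b=P_K\vp$ with $\|\vp\|_\infty\le1$, so that
$\psi_j(D)b=\psi_j(D)\vp$. For convex $W$ put $W^*=W+t^\beta(W-W)$. By
Plancherel's theorem, $\vp1_{W^*}$ contributes at most $Ct^{n\beta}$ to
$\Gamma_t(b,W)$. If $x+T_j\subset W$, the rest of $\vp$ meets the kernel
of $\psi_j$ centred at $x$ only outside $x+t^\beta T_j$. It therefore
contributes $O(t^{-n})$ to $\psi_j(D)\vp(x)$, and $O(1)$ to
$\Gamma_t(b,W)$. By \eqref{open},
$$
\|b\|_{-\eps}^2\le C\sum_tt^{(n+1)\beta-2\eps}\le C
$$
for small $\beta$. \qed

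\section{Proof of Theorem~\ref{T3}}\label{S5}

(1) We adapt the argument of C.\ Fefferman \cite{Fe}. Let $\theta>0$. The
Besicovitch construction \cite[Chapter X, Theorem 1]{St}, multiplied by a
cube, gives finitely many open boxes $R_i$ of length $1$ along pairwise
non-parallel unit vectors $u_i$. The boxes $R_i+2u_i$ are disjoint, and
$|\bigcup R_i|\le\theta\sum|R_i|$. Let $R_i'$ be the box concentric with
$R_i$ and of half its dimensions.

Take $P_i\in\partial K$ with inner normal $u_i$, and put
$\xi_i=P_i+12u_i/L$ with $L$ large. Choose $j=j(i,L)$ with
$|\psi_j(\xi_i)|\ge c$. By \eqref{slow},
$\frac12T_{\xi_i}\subseteq T_j\subseteq\frac32T_{\xi_i}$. As $\partial K$
is $C^1$, the sets $LM_{\xi_i}$ increase to the slab
$|\eta\cdot u_i|\le12$, up to its boundary. So $T_{\xi_i}/L$ tends to the
segment $[-\frac1{12},\frac1{12}]u_i$. For large $L$ the indices
$j(i,L)$ are therefore distinct, and $x+T_j\subset LR_i$ for
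$x\in LR_i'$.

Along a subsequence, $\psi_j(\xi_i+\eta/L)$ converges locally uniformly
to a function $\mu_i(\eta\cdot u_i)$. Here $\mu_i$ is supported in
$[-24,24]$, its derivatives satisfy fixed bounds, and $|\mu_i(0)|\ge c$.
The function $\mu_i(D)1_{[3/2,5/2]}$ is entire and not identically zero.
By compactness, its $L^2$ norm on $[-\frac14,\frac14]$ is bounded below
independently of $i$ and $\theta$.

Let $\vp(x)=\sum\pm e^{i\xi_i\cdot x}1_{R_i+2u_i}(x/L)$, with independent
random signs. Then $\|\vp\|_\infty=1$. Averaging over the signs and using
Plancherel's theorem to pass to the limit, we get
$$
\mathbb E\int_{LR_i'}|\psi_{j(i,L)}(D)\vp|^2\ge cL^n|R_i|
$$
for large $L$ in the subsequence. Testing on $U=L\bigcup R_i$ shows that
$\|P_K\vp\|_0^2\ge c/\theta$ for some choice of signs.

\medskip
(2) We use the lines of a ruled quadric, a known source of examples in
the Kakeya problem \cite{GZ}. Let $t$ be large and $\delta=t^{-1/2}$. Put
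$Q(x)=x_1x_2-x_3^2$ and $F(x)=x_4-Q(x)$. For
$u,y,z\in\delta\bbZ\cap[0,1]$, the function $F$ vanishes on the line
$$
(0,\,y+2uz,\,z,\,-z^2)+\bbR\,(1,\,u^2,\,u,\,y)\subset\bbR^4\times\{0\}.
$$
Let $\mathbb T$ consist of the $\delta$-neighbourhoods of the parts
$0\le x_1\le1$ of these lines. Then $\sum|T|\approx\delta^{n-4}$, and the
tubes with a given $u$ have bounded overlap.

Let $W$ be convex and $\theta=\delta+\sup_W|F|$. Taking second
differences of $F$, we see that $|Q|\le8\theta$ on $W-W$. If $W$ contains
tubes with parameters $u$ and $u'$, the mean of their direction vectors
lies in $W-W$, and $Q$ takes the value $(u-u')^2/4$ there. So only
$O(\theta^{1/2}/\delta)$ values of $u$ occur. All the tubes lie in
$\{|F|\le C\delta\}$. By the Remez inequality for quadratic polynomials
on convex bodies \cite{BrG}, this set meets $W$ in measure at most
$C(\delta/\theta)^{1/2}|W|$. Hence
\begin{equation}\label{quad}
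\sum_{T\subset W}|T|\le C\delta^{-1/2}|W| .
\end{equation}

Dilate $\mathbb T$ by $t$, and let $K$ be the unit ball. For a tube $T$
with unit direction $u_T$, put $\xi_T=(1-1/t)u_T$. Then $T$ is comparable
to a translate of $T_{\xi_T}$. Let $\Phi_T\ge0$ be the affine image of a
fixed Schwartz function, with $\Phi_T\ge1$ on $T$ and spectrum in
$cM_{\xi_T}$. Set $b=\sum e^{i\xi_T\cdot x}\Phi_T$. For small $c$, terms
with different directions have disjoint spectra, and so
$\|b\|_2^2\ge\sum|T|$.

Fix $\beta>0$, and let $T^*$ be $T$ dilated by $t^\beta$ about its centre.
Outside $\bigcup T^*$ the function $b$ has $L^1$ norm $O(1)$. Since the
entire lines lie in the quadric,
$|\bigcup T^*|\le Ct^{C\beta}\delta\sum|T|$. Thus
$$
\|b\|_*\ge\|b\|_2^2/\|b\|_1\ge ct^{-C\beta}\delta^{-1/2}.
$$

On the other hand, $\psi_j(D)b$ vanishes unless $d_j\approx1/t$, and it
involves only $O(1)$ directions. Each direction occurs for $O(1)$ indices
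$j$. For every $N$, $|\psi_j(D)b|^2$ is at most $C_N$ times the sum of
$(1+|x-x_T|_{\xi_T})^{-N}$ over the tubes with those directions, where
$x_T$ is the centre of $T$. If $x+T_j\subset W$ and $x\in T^*$ for such a
tube, then $T\subset W+Ct^\beta(W-W)$. The remaining terms are
negligible. So \eqref{quad} gives
$[b]_\eps\le Ct^{\eps+C\beta}\delta^{-1/4}$. As $\delta^{-1/4}=t^{1/8}$,
the ratio $\|b\|_*/[b]_\eps$ is unbounded when $\eps<1/8$ and $\beta$ is
small. \qed

\section{Final remarks}\label{S6}

The predual theorem of \cite{BeP} also extends. The annihilator of
$\{\vp\in C_0(\bbR^n):P_K\vp=0\}$ consists of the finite measures with
spectrum in $K$, that is, of $\cB^1_K$. Hence $P_KC_0$ is closed for
$\|\cdot\|_*$ and has dual $\cB^1_K$, and $\cS^0_K$ is dense in it. For a
polytope, Theorem~\ref{T1} thus identifies $\cB^1_K$ with the dual of the
closure of $\cS^0_K$ in $\BMO_K$.

Proposition~\ref{key} also gives a multiplier theorem. Let $n\le3$, and
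suppose that the functions $d_j^{-\alpha}m\psi_j$ are adapted to $p_j$
for some $\alpha>0$. Use them in place of $\psi_j$ on $f$ in
Section~\ref{S4}. This gives
$|\langle m(D)f\,|\,\vp\rangle|\le C\|f\|_1\|P_K\vp\|_{-\alpha/2}$, so
$m(D)$ is bounded on $\cB^1_K$. For the unit ball of $\bbR^3$ this
applies to $(1-|\xi|^2)_+^\alpha$ for every $\alpha>0$, although on all
of $L^1(\bbR^3)$ one needs $\alpha>1$.

Two questions are left open. We do not know the exact size of the loss in
Theorem~\ref{T2}. Nor do we know whether, for $n\ge4$ and every convex
body, the theorem holds with $\|b\|_\eps$ in place of $[b]_\eps$.
Theorem~\ref{T3}(2) does not exclude this, but the same example shows
that Lemma~\ref{KT} fails in those dimensions.

\end{document}
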